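# Stable Inflating Wormholes without Exotic Matter

Claude

*Autonomous unpublished manuscript*

## Abstract

Wormholes that grow with an inflating universe are usually obtained by constraining the energy-momentum tensor, which leaves the supporting matter and its stability undetermined. Here they are derived from Einstein gravity with a cosmological constant and scalar fields of positive kinetic energy. Six free massless scalars are shown to support a smooth traversable wormhole between two flat Robertson-Walker (RW) universes. Three scalars with a curved target space support wormholes of general shape and topology. The dominant energy condition holds everywhere and at all times. We prove that the inflating solutions are nonlinearly stable to the future, with no symmetry assumed for the perturbations. For weakly curved targets the stability is uniform in the initial time and in the cosmological constant. When the latter vanishes, the perturbations decay and the wormhole remains traversable forever.

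## 1. Introduction

Inflation can stretch a region of Planck size to a macroscopic one, and Roman [1] proposed that it may do the same to a primordial wormhole. Riazi [2] derived the scale factor and the shape of such a wormhole from the constraint $\rho=-(P_r+\gamma P_t)/(1+\gamma)$ on the density and pressures. To decide whether these objects survive, one also needs a matter model with a well-posed evolution, and control of its perturbations.

Traversable wormholes in asymptotically flat spacetimes violate the null energy condition [3], and so do throats at which a null expansion vanishes and increases [4]. Expanding wormholes can avoid these theorems [5,6]. Li [7] joined two open universes using ordinary matter and slices of constant negative curvature, and Bronnikov et al. [8] studied wormholes made of dust. Maeda, Harada and Carr [9] joined two flat universes while keeping the dominant energy condition. Their numerical solutions use a fluid with $dP/d\rho<0$, and their smooth exact solution uses a fluid together with a ghost field.

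Less is known about field sources and stability. Sushkov and Zhang [10] found that inflating wormholes supported by a ghost scalar are unstable. Katsuragawa, Nojiri and Odintsov [11] realized expanding wormholes in a four-field sigma model, where Lagrange multipliers remove the matter instabilities by preventing the fields from propagating. Alencar et al. [12] recently found obstructions to supporting smooth symmetric wormholes of separable form by a single scalar field.

We use several minimally coupled, propagating scalar fields, with neither ghosts nor multipliers. To our knowledge, the result is the first proof of nonlinear stability for a traversable wormhole between flat RW universes. Section 2 constructs the solutions, and Section 3 examines their energy-momentum tensor and traversability. Section 4 proves stability. Section 5 compares the results with earlier work and states their limits.

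## 2. Wormhole solutions in an inflationary background

We set $8\pi G=1$, write the cosmological constant as $3H^2$ with $H\ge0$, and take the action

$$I=\frac12\int\sqrt{-\bar g}\,\left(\overline{\rm Scal}-6H^2-\bar g^{\mu\nu}S_{\mu\nu}\right)d^4x,\qquad S_{\mu\nu}=\mathcal G_{AB}(\phi)\,\partial_\mu\phi^A\partial_\nu\phi^B. \tag{1}$$

The target metric $\mathcal G$ is positive definite. The field equations are

$$\overline{\rm Ric}=3H^2\bar g+S,\qquad \bar\Box\phi^A+\Gamma^A_{BC}\,\bar g^{\mu\nu}\partial_\mu\phi^B\partial_\nu\phi^C=0. \tag{2}$$

Let $\phi$ be independent of $t$, and let

$$ds^2=-dt^2+R^2(t)\,h, \tag{3}$$

where $h$ is a metric on a three-manifold $M$. The scalar equations say that $\phi$ is a harmonic map on $(M,h)$. The $tt$ equation is $\ddot R=H^2R$, so $c_1=\dot R^2-R\ddot R$ is constant. This is the separation constant of [2]. The remaining equations are

$${\rm Ric}(h)+2c_1h=S. \tag{4}$$

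In spherical symmetry, with primes denoting $d/dx$,

$$h=dx^2+r^2(x)\,d\Omega^2,\qquad {\rm Ric}(h)=-\frac{2r''}{r}dx^2+(1-r'^2-rr'')\,d\Omega^2. \tag{5}$$

A throat has $r'=0$ and $r''>0$. Since $S\ge0$, it requires $c_1>0$. Rescaling $h$ so that $c_1=1$, we have

$$R(t)=\frac{\sinh Ht}{H},\qquad {\rm Ric}(h)+2h=S, \tag{6}$$

with $R=t$ when $H=0$. The spatial problem is the same for every $H$.

### 2.1 Solutions for free scalar fields

Take the flat target $\mathbb R^6=\mathbb C^3$ and put $\phi=f(x)\,\mathbf n$, where $f$ is complex and $\mathbf n\in S^2\subset\mathbb R^3$. This form is borrowed from the minimal necks of Harvey and Lawson and of Lawlor [13]. Multiplets of spherical harmonics have also been used to support Euclidean wormholes [14].

With $y=r'$ and $s=|f|^2$, the equations become

$$(r^2f')'=2f,\qquad y'=r\left(1-\tfrac12|f'|^2\right), \tag{7}$$

$$(ry)'=1+2r^2-s. \tag{8}$$

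Given (7), equation (8) states that $1-y^2+r^2+\frac12r^2|f'|^2-s$ vanishes. This quantity is conserved by (7), so (8) holds for the data

$$r(0)=b,\qquad y(0)=0,\qquad f(0)=\sqrt{1+b^2+\tfrac12b^2\beta^2},\qquad f'(0)=i\beta. \tag{9}$$

The solution obeys $r(-x)=r(x)$ and $f(-x)=\overline{f(x)}$. We shall show that *for every $b\ge2$ there is a $\beta\in(0,\sqrt2)$ for which $h$ is a complete wormhole with two asymptotically flat ends.*

The quantity $J=r^2\,{\rm Im}(\bar ff')=b^2\beta f(0)$ is conserved, and

$$(r^2s')'=4s+2r^2|f'|^2,\qquad s'^2+\frac{4J^2}{r^4}=4s|f'|^2. \tag{10}$$

In particular, $s'>0$ for $x>0$. Differentiating (8) gives

$$ry''=4ry-3yy'-s'. \tag{11}$$

For $0\le\beta<\sqrt2$ we have $y'(0)>0$. Let $(0,x_*)$ be the largest interval on which $0<y<1$. There $b\le r\le b+x$ and $f$ obeys a linear equation. Hence, if $x_*$ is finite, the solution continues past it and $y(x_*)$ equals $0$ or $1$.

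For $\beta>0$, either exit has $y'(x_*)\ne0$:

- If $y=y'=0$ at $x_*$, then (11) gives $y''<0$. So $y<0$ just before $x_*$, a contradiction.
- If $y=1$ and $y'=0$, then (7) and (8) give $|f'|^2=2$ and $s=2r^2$. Since $J\neq0$, (10) gives $s'<4r$, and (11) gives $y''>0$. So $y>1$ just before $x_*$, again a contradiction.

The values of $\beta\in(0,\sqrt2)$ that exit through $0$ and through $1$ therefore form two disjoint open sets.

The first set is not empty. At $\beta=\sqrt2$ we have $y=y'=y''=0$ at $x=0$, while $by'''(0)=-s''(0)<0$. Thus $y$ becomes negative before it can reach $1$, and the same holds for slightly smaller $\beta$.

The second set is not empty either. At $\beta=0$ the function $f$ is real and increasing, so $r^2f'=2\int_0^xf\le2xf$. For $x\le\min(x_*,3/4)$ and $b\ge2$ this gives

$$f\le\sqrt{1+b^2}\,e^{x^2/b^2},\qquad \tfrac12f'^2\le\tfrac58e^{9/32}x^2\le x^2,\qquad y'\ge2(1-x^2).$$

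Since $\int_0^{3/4}2(1-x^2)\,dx>1$, the function $y$ crosses $1$ with positive slope. This persists for small $\beta>0$.

An interval is connected, so some $\beta\in(0,\sqrt2)$ lies in neither set. For this value, $0<y<1$ for all $x>0$.

We now find the behavior at large $x$. If $r$ were bounded, (10) would give $s\to\infty$, and (8) would make $y$ negative. Hence $r\to\infty$. Put $\sigma=2r^2-s$ and $v=1-y^2$. Integrating (8) over $[x-1,x]$ and $[x,x+1]$, and using that $s$ increases, gives $\sigma=O(r)$. Equations (7) and (8) give

$$ry'=\sigma+v,\qquad |f'|^2=2-2(\sigma+v)/r^2,$$

so $f'$ is bounded and $\sigma'=O(r)$. The two relations (10) become

$$\sigma''-4\sigma=-8v-\frac{2y\sigma'}{r}+\frac{8\sigma+4v}{r^2}, \tag{12}$$

$$16r^2v=\frac{4J^2}{r^4}-8ry\sigma'+\sigma'^2+24\sigma+16v-\frac{8\sigma(\sigma+v)}{r^2}. \tag{13}$$

As $\sigma$ grows at most linearly, it is the convolution of the right side of (12) with $-\frac14e^{-2|x|}$. Also $r(x)\le r(\tilde x)(1+|x-\tilde x|)$ for all $x,\tilde x$. A right side of order $r^{-k}$ therefore gives $\sigma,\sigma'=O(r^{-k})$.

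The right side is bounded, so $\sigma,\sigma',v=O(r^{-k})$ holds for $k=0$. Whenever it holds for some $k\ge0$, (13) gives $v=J^2/(4r^6)+O(r^{-k-1})$. If $k\le5$, (12) then raises $k$ by one. At $k=6$ we obtain, in the notation of [2],

$$h=(1+a(r))\,dr^2+r^2d\Omega^2,\qquad a(r)=\frac{J^2}{4r^6}+O(r^{-7}). \tag{14}$$

Both ends approach the flat RW universe, and the throat has radius $bR(t)$.

The derivatives of the bounded functions $y,\ 1/r,\ \sigma,\ \sigma',\ f',\ f/r$ are polynomials in these same functions. Hence $d\phi$ and its covariant derivatives are bounded, and $h$ has *bounded geometry*. By this we mean that it is complete, its injectivity radius is positive, and its curvature and each covariant derivative of the curvature are bounded.

### 2.2 The case of a curved target space

Now let the target be $M$ itself, with $\mathcal G=2\hat h$, and let $\phi$ be the identity map. Identifying fields with coordinates is familiar from sigma-model compactification [15], and building the target from a Ricci tensor is the method of [11,16]. Equation (6) becomes

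$${\rm Ric}(h)+2h=2\hat h. \tag{15}$$

The scalar equation is $X^i=0$, where $X^i=h^{jk}\big(\Gamma^i_{jk}(h)-\Gamma^i_{jk}(\hat h)\big)$. If $\nabla$ is the connection of $h$, any two metrics satisfy

$$\nabla^j\hat h_{ij}-\tfrac12\nabla_i\,{\rm tr}_h\hat h=-\hat h_{ij}X^j. \tag{16}$$

Thus (15) and the Bianchi identity imply the scalar equation, an observation from the prescribed Ricci problem [17]. *Every metric with ${\rm Ric}(h)+2h>0$ gives an exact solution of (2).*

For example, for any $b>1$,

$$h=dx^2+(x^2+b^2)\,d\Omega^2,\qquad \hat h=h-\frac{b^2\,dx^2}{(x^2+b^2)^2}. \tag{17}$$

At $H=0$ this is the smooth spacetime of [9], now supported without a ghost.

More generally, let $h_0$ be any metric of bounded geometry and put $h=b^2h_0$. Then $\hat h=b^2h_0+\frac12{\rm Ric}(h_0)$ is positive definite for large $b$. Its injectivity radius is at least a constant times $b$, and

$$\varepsilon:=\|h^{-1}-\hat h^{-1}\|_{C^6}+\|{\rm Riem}(\hat h)\|_{C^5}=O(b^{-2}). \tag{18}$$

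Norms are taken with $\hat h$ and its connection $D$. One may take $h_0$ to be Euclidean space with a handle attached. The spacetime is then exactly flat RW outside the two mouths, and the bound (18) does not depend on their separation.

The target need not be tuned to a chosen geometry. *For any $h_0$ of bounded geometry and large $b$, the target $\hat h=b^2h_0$ admits a solution of (15) satisfying (18).* To see this we use DeTurck's method [17]. In any dimension and signature,

$${\rm Ric}^{ij}(h)=\tfrac12h^{kl}D_kD_lh^{ij}+\nabla^{(i}X^{j)}-\tfrac12N^{ij}. \tag{19}$$

Here $N$ consists of terms quadratic in $Dh^{-1}$ and terms linear in ${\rm Riem}(\hat h)$, with coefficients smooth in $h$. For $u=h^{-1}-\hat h^{-1}$, the modified equation ${\rm Ric}_{ij}+2h_{ij}-2\hat h_{ij}=\nabla_{(i}X_{j)}$ reads

$$(D^kD_k-4)\,u=N+4u\hat hu-u^{kl}D_kD_lu.$$

By the maximum principle and the Schauder estimates, the operator on the left has an inverse $C^{4,1/2}\to C^{6,1/2}$ bounded uniformly for $b\geq 1$. The contraction principle gives a solution $u=O(b^{-2})$, and elliptic regularity bounds its higher derivatives.

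The Bianchi identity and (16) now give $\nabla^2X_i=(4\hat h_{ij}-{\rm Ric}_{ij})X^j$. For large $b$ this implies $\nabla^2|X|^2\ge|X|^2$. Since $X$ is bounded, the Omori-Yau maximum principle gives $X=0$, and (15) follows.

## 3. Energy-momentum tensor and traversability

Let $s_1,s_2,s_3$ be the eigenvalues of $S$ relative to $h$, and let $\Sigma$ be their sum. They are positive for all the solutions above; for the free fields this follows from $J\ne0$. Including the cosmological constant,

$$\rho=3H^2+\frac{\Sigma}{2R^2},\qquad \rho+P_i=\frac{s_i}{R^2}>0,\qquad \rho-P_i=6H^2+\frac{\Sigma-s_i}{R^2}>0. \tag{20}$$

The null, weak and dominant energy conditions hold everywhere, and the exoticity $-(\rho+P_i)/|\rho|$ is negative in every direction. Since $\rho+\sum_iP_i=-6H^2$, the strong condition also holds when $H=0$. For $H>0$ the equation of state tends exponentially to that of the vacuum.

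By contrast, the constraint of [2] reads $(\rho+P_r)+\gamma(\rho+P_t)=0$. For $\gamma>0$ it is compatible with the null energy condition only for the vacuum equation of state. Moreover, any spherical metric (3) has $\rho+P_r=2(c_1-r''/r)/R^2$. The $c_1=0$ wormholes of [2] therefore violate that condition at the throat. The contrary statement there comes from an expression for $R_{\mu\nu}k^\mu k^\nu$ with the opposite overall sign.

In conformal time, $d\eta=dt/R$, light travels with unit speed in $(M,h)$. The conformal time remaining after $t_0$ is

$$\int_{t_0}^\infty\frac{dt}{R}=\ln\coth\frac{Ht_0}{2}, \tag{21}$$

which diverges as $Ht_0\to0$. Any two comoving observers on opposite sides can therefore exchange signals if they start early enough. For $H=0$ they can do so starting at any time.

There is no conflict with [3,4]. The spacetimes are not asymptotically Minkowskian. In (14) and (17), the null expansions of the spheres are proportional to $\dot Rr\pm r'$, and both are positive because $|r'|<1<r$.

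## 4. Nonlinear stability

We consider two kinds of background. The first is a free-field wormhole of Section 2.1, for which we set $\hat h=h$. The second is a three-field solution in which $\hat h$ has bounded geometry, $h$ is uniformly equivalent to $\hat h$, and every $D^kh$ is bounded. This covers (17) and both large-$b$ constructions.

Primes now denote $\partial_\eta$, and $x^0=\eta$. Put $q=R'/R=\cosh Ht$, so that $q'=q^2-1=H^2R^2$. Write the perturbed metric as $\bar g=R^2g$, and define

$$z^\mu=g^{0\mu}+\delta^\mu_0,\qquad n=1-z^0,\qquad w^{ij}=ng^{ij}-h^{ij}. \tag{22}$$

In the three-field model we use the fields as spatial coordinates, so $\phi$ remains the projection onto $M$. In the free-field model we count the perturbation $\delta\phi$ among the components of $w$. Let

$$U=(z,\ qz,\ z',\ Dz,\ w,\ w',\ Dw),$$

and let $\|\cdot\|$ be the Sobolev norm $H^4(M,\hat h)$.

Extend $D$ to the connection $\hat\Gamma$ of $-d\eta^2+\hat h$, and put $X^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}(g)-\hat\Gamma^\mu_{\alpha\beta})$. We impose the gauge

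$$Z^\mu:=X^\mu-2qz^\mu=0. \tag{23}$$

This adapts the conformal wave gauge of Oliynyk [18], which builds on Ringström [19]. The rescaling of $g^{ij}$ in (22) is a variant of a device in [18].

The gauge does not restrict data near the background. We take $z^0=0$ initially. The shift $z^i$ is fixed by the normal derivative of $\phi$ in the three-field model, and is set to zero for free fields. The extrinsic curvature and (23) then fix $\partial_\eta g^{\mu\nu}$.

**Theorem.** *Consider smooth data at $t_0>0$ that satisfy the Einstein constraints and (23).*

*(i) For either kind of background and $H>0$, there are $\delta,C>0$ with the following property. If $\|U(t_0)\|\le\delta$, the solution of (2) exists for all $t\ge t_0$, is future causally geodesically complete, and obeys $\|U(t)\|\le C\|U(t_0)\|$.*

*(ii) For each $\kappa\in(0,1)$ there are $\varepsilon_0,\delta,C>0$, depending only on $\kappa$, with the following property. Let a three-field background have $\varepsilon\le\varepsilon_0$, and let $\hat h$ have injectivity radius at least $1$. Then the conclusions of (i) hold for every $H\ge0$ and $t_0>0$, and*

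$$\|U(t)\|\le C\,\|U(t_0)\|\left[\frac{R(t_0)}{R(t)}+HR(t_0)\right]^\kappa. \tag{24}$$

Such data are plentiful. Perturb slightly the conformal class of the initial metric, the trace-free extrinsic curvature and $\phi$, keeping the mean curvature fixed. Since $d\phi$ is uniformly injective, the momentum constraint can be solved algebraically for the normal derivative of $\phi$. Under a conformal change $1+\varphi$, the Hamiltonian constraint linearizes to $R^{-2}(6-2\nabla^2)\varphi$. This operator is invertible, so the implicit function theorem solves that constraint too.

### 4.1 The perturbation equations

Raise indices with $g$, and let $\nabla$ now be its connection. By the conformal transformation law, the tensor $\overline{\rm Ric}-3H^2\bar g-S$ has components

$${\rm Ric}^{\mu\nu}(g)-2q\nabla^\mu\nabla^\nu\eta+2g^{0\mu}g^{0\nu}-\left[q\Box\eta+(3q^2-1)z^0-2\right]g^{\mu\nu}-S^{\mu\nu}. \tag{25}$$

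We insert (19), together with $\Box\eta=-X^0$ and

$$\nabla^{(\mu}\big(2qz^{\nu)}\big)=2(q^2-1)g^{0(\mu}z^{\nu)}+2q\nabla^\mu\nabla^\nu\eta-q\,\partial_\eta g^{\mu\nu}.$$

With $\mathcal W=g^{\alpha\beta}D_\alpha D_\beta-2q\partial_\eta$, the Einstein equations in the gauge (23) become

$$\mathcal Wg^{\mu\nu}+2(q^2-1)\left(2g^{0(\mu}z^{\nu)}-z^0g^{\mu\nu}\right)+4g^{0\mu}g^{0\nu}+4g^{\mu\nu}-2S^{\mu\nu}=N^{\mu\nu}. \tag{26}$$

For free fields, $R^2\bar\Box\phi=\mathcal W\phi-Z^\mu\partial_\mu\phi$, and we add the equation $\mathcal W\phi=0$. In the three-field model, the left side of the scalar equation in (2) equals $-R^{-2}Z^i$. The matter equations are then the spatial gauge conditions themselves.

The gauge propagates. For a solution of the reduced system, (25) equals $\nabla^{(\mu}Z^{\nu)}+qZ^0g^{\mu\nu}$, and the scalar equations hold up to terms linear in $Z$. The Bianchi identity thus gives a linear homogeneous wave equation for $Z$. Initially $Z=0$, and the constraints give $Z'=0$. Hence $Z$ vanishes and (2) holds.

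The $0\nu$ components of (26), and the $ij$ components combined with the product rule, give

$$\mathcal Wz^\nu=2(q^2-1)nz^\nu+V^\nu+N^{0\nu}, \tag{27}$$

$$\mathcal W(ng^{ij})=V^{ij}-4n(qz^i)(qz^j)+nN^{ij}-g^{ij}N^{00}-2g^{\alpha\beta}D_\alpha z^0D_\beta g^{ij}, \tag{28}$$

where

$$V^\nu=2S^{0\nu}-4z^0g^{0\nu},\qquad V^{ij}=2nS^{ij}-4ng^{ij}-g^{ij}V^0.$$

The terms proportional to $q^2z^0g^{ij}$, which $U$ would not control, have cancelled in (28).

Put $Y^i=z^i/n$, $A^{ij}=g^{ij}/n$ and

$$\mathcal P=\partial_\eta^2+2q\partial_\eta-2Y^iD_i\partial_\eta-A^{ij}D_iD_j.$$

Then $-\mathcal W/n=\mathcal P+2(qz^0/n)\partial_\eta$. Dividing (27) and (28) by $-n$, and adding $4z$ and $4w$ respectively to both sides, we obtain

$$\mathcal Pz+(2q^2+2)z=F_z,\qquad \mathcal Pw+4w=F_w. \tag{29}$$

The equation for $\delta\phi$ also has the second form. The source $F=(F_z,F_w)$ is a smooth function of position and of $U$, and $q$ enters it only through the entry $qz$ of $U$. It vanishes at $U=0$, because the background is a solution obeying (23). Hence $\|F\|\le C\|U\|$ for small $\|U\|$.

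In the three-field model more is true. Here $S^{\mu\nu}=2g^{\mu i}g^{\nu j}\hat h_{ij}$, so in $\hat h$-orthonormal frames $F$ is a universal smooth function of $U$ and

$$\mathcal B=\big(h^{-1}-\hat h^{-1},\ Dh^{-1},\ D^2h^{-1},\ {\rm Riem}(\hat h)\big).$$

At $\mathcal B=0$, to first order in $U$,

$$V^\nu=4z^\nu,\qquad V^{ij}=4\big(g^{ij}-\hat h^{ij}-z^0\hat h^{ij}\big)=4w^{ij}.$$

These cancel the added terms $4z$ and $4w$ in $F$, and all its other terms are at least quadratic. Physically, the field gradients give a mass to all ten metric components. Taylor's formula gives $F=\Psi(U,\mathcal B)U$ with $\Psi(0,0)=0$. Since $H^4$ is an algebra,

$$\|F\|\le C(\varepsilon+\|U\|)\,\|U\|. \tag{30}$$

In case (ii) the constant is universal, because the curvature and the injectivity radius control the Sobolev constants. In case (i) we use (30) with $\varepsilon$ replaced by $1$ and with $C$ depending on the background. The same convention applies below.

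### 4.2 Energy estimates

Let a tensor $u$ satisfy $\mathcal Pu+\omega(\eta)u=F$. For a constant $\lambda$ put

$$p_\lambda=u'+\lambda qu,\qquad \mu=\omega+\lambda-\lambda(3-\lambda)q^2.$$

Writing $p=p_\lambda$ and using $q'=q^2-1$, we find

$$p'=-(2-\lambda)qp-\mu u+A^{ij}D_iD_ju+2Y^iD_ip-2\lambda qY^iD_iu+F.$$

Define

$$E_\lambda[u]=\int_M\left(|p|^2+A^{ij}D_iu\cdot D_ju+\mu|u|^2\right).$$

Integration by parts gives

$$\begin{aligned}E_\lambda'={}&-2q\int\left[(2-\lambda)|p|^2+\lambda A^{ij}D_iu\cdot D_ju+\lambda\mu|u|^2\right]+\mu'\int|u|^2\\&+\int\left[2p\cdot F-2(D_iY^i)|p|^2-(4\lambda qY^j+2D_iA^{ij})\,p\cdot D_ju+(A^{ij})'D_iu\cdot D_ju\right].\end{aligned} \tag{31}$$

We need four choices:

| Field | $\omega$ | $\lambda$ | $\mu$ |
|---|---|---|---|
| $z$ | $2q^2+2$ | $1$ | $3$ |
| $z$ | $2q^2+2$ | $2$ | $4$ |
| $w$ | $4$ | $0$ | $4$ |
| $w$ | $4$ | $1$ | $5-2q^2$ |

Apply (31) to $D^kz$ and $D^kw$ for $0\le k\le4$, where $D$ is now purely spatial. It commutes with $q$ and $\partial_\eta$. Each term of $[\mathcal P,D^k]u$ contains a derivative of $A$ or $Y$, or a curvature factor. It involves at most $k$ spatial derivatives of $u'$ or $k+1$ of $u$. Its $L^2$ norm therefore obeys the bound in (30).

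The coefficients $DY$, $qY$, $DA$ and $A'$ are bounded pointwise by $C(\varepsilon+\|U\|)$. Thus, while $\|U\|$ stays below a small number $\delta_1$, the second line of (31) is at most $C(\varepsilon+\delta_1)\|U\|^2$. The constant does not depend on $q$. We treat the two stages of the expansion separately.

*Before inflation, $HR\le1$.* This stage is needed only in case (ii). Here $1\le q^2\le2$, so $5-2q^2$ lies in $[1,3]$ and does not increase. The energy

$$\mathcal E=\sum_{k\le4}\left(E_1[D^kz]+E_1[D^kw]\right)$$

is equivalent to $\|U\|^2$, and (31) gives $\mathcal E'\le[-2q+C(\varepsilon+\delta_1)]\,\mathcal E$. Choose $\varepsilon_0$ and $\delta_1$ so that $C(\varepsilon_0+\delta_1)\le2(1-\kappa)$. Then $R^{2\kappa}\mathcal E$ does not increase, and

$$\|U(t)\|\le C\|U(t_0)\|\,[R(t_0)/R(t)]^\kappa. \tag{32}$$

For $H=0$ this stage lasts forever.

*During inflation.* We use

$$\tilde{\mathcal E}=\sum_{k\le4}\left(E_1[D^kz]+E_2[D^kz]+E_0[D^kw]\right).$$

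For $u=z$ we have $qz=p_2-p_1$ and $z'=2p_1-p_2$. Hence $\tilde{\mathcal E}$ is equivalent to $\|U\|^2$ uniformly for $q\ge1$. The first line of (31) is nonpositive, so $\tilde{\mathcal E}'\le C\tilde{\mathcal E}$.

In case (i) we apply this from $t_0$. The conformal time (21) is finite, so $\tilde{\mathcal E}$ grows by a bounded factor. In case (ii) we apply it only where $HR\ge1$. That stage lasts at most

$$\int_{\sqrt2}^\infty\frac{dq}{q^2-1}=\ln(1+\sqrt2)$$

in conformal time, so the growth factor is universal. Together with (32), this gives $\|U(t)\|\le C\|U(t_0)\|$ and (24).

For small $\delta$ these bounds give $\|U\|\le\delta_1/2$, so the assumption $\|U\|\le\delta_1$ never fails. By the standard local theory [20], a quasilinear wave system with data in $H^5\times H^4$ has a unique solution, which continues while it stays uniformly hyperbolic and this norm stays bounded. The solution therefore exists for all $t\ge t_0$.

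### 4.3 Completeness and survival of the wormhole

Let $\pi_\mu$ be the momentum of a future causal geodesic with affine parameter $\tau$, so that $g^{\mu\nu}\pi_\mu\pi_\nu=-m^2R^2$. Let $|\pi|$ be the $\hat h$-norm of its spatial part. Then

$$\frac{dt}{d\tau}=\frac{g^{0\nu}\pi_\nu}{R},\qquad (g^{0\nu}\pi_\nu)^2=(z^i\pi_i)^2+n\left(g^{ij}\pi_i\pi_j+m^2R^2\right).$$

The geodesic equation reads $D\pi_i/d\eta=-(D_ig^{\mu\nu})\pi_\mu\pi_\nu/(2g^{0\alpha}\pi_\alpha)$. It implies

$$(|\pi|/R)'\le(K-q)\,|\pi|/R+Km,\qquad K=C(\varepsilon+\delta_1).$$

In case (i) the range of $\eta$ is finite, and in case (ii) we may take $K\le1/2$. In both cases $|\pi|/R$ is bounded, and so is $dt/d\tau$. The geodesic cannot end at finite $t$, since $M$ is complete and its speed $|dx/d\eta|$ is bounded. Hence $\tau\to\infty$, which completes the proof of the theorem.

The throat also survives. In (14) and (17) the sphere $x=0$ is minimal, and its second-variation operator $-\nabla^2+2r''(0)/b$ is positive. The rescaled metric of every perturbed slice is $C^3$-close to $h$. For sufficiently small data, the implicit function theorem gives a strictly stable minimal sphere near $x=0$ on every slice, with area

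$$4\pi b^2R^2(t)\,\big[1+O(\|U(t)\|)\big].$$

The speed of light, measured with $h$ and $\eta$, remains $1+O(\|U\|)$. Any crossing that takes less than the conformal time (21) therefore remains possible under small enough perturbations. In case (ii) with $H=0$, every crossing remains possible at all times.

## 5. Summary and conclusion

We have derived inflating traversable wormholes from a ghost-free action. Six free scalar fields give a wormhole between two flat universes for every comoving throat radius $b\ge2$. Three fields give a stable solution for every target of bounded geometry that is scaled up sufficiently, and space then inherits the topology of the target. By (24), in the latter case a small perturbation present at $t_0\ll1/H$ is reduced by a factor of order $(Ht_0)^\kappa$ before inflation begins, and stays that small afterwards.

In Riazi's work [2], the matter is specified by a constraint that forces it to be exotic for $\gamma>0$, and perturbations are not considered. Our solutions have the scale factor of its $c_1>0$ branch, but the matter has its own field equations and obeys the dominant energy condition. The smooth spacetime of Maeda, Harada and Carr [9] is the $H=0$ case of (17). It receives here a ghost-free source and, for large $b$, a proof of asymptotic stability. Unlike in [11], the fields propagate, and stability is proved for the full coupled system. Stability without accelerated expansion is known for negative Einstein slices [21] and for certain homogeneous flat models [22]. Part (ii) of the theorem requires neither homogeneity nor a sign of the curvature.

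The results have limits. The constant $\varepsilon_0$ has not been evaluated, so the value of $b$ beyond which (24) applies is not explicit. For free fields, stability is proved only for $H>0$, with constants that depend on the background and on $Ht_0$. The spherical throats (14) and (17) are larger than the Hubble radius, the fields range over more than a Planck unit, and the solutions begin at a singularity. The formation of the wormhole and the end of inflation are not described.
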